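\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathbb Y}
\newcommand{\la}{\lambda}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ord}{\operatorname{ord}}

\title{Short cycles and the center of the symmetric group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k_*(n)$ be the least $k$ such that the class sums of the cycles of length at most $k$ generate the center of $\C[S_n]$. Ben Geloun and Ramgoolam conjectured that $k_*(n)=O(n^{1/4})$, and singled out the weaker statement that $k_*(n)=O(n^\alpha)$ for some $\alpha<1/2$. We settle the weaker statement by proving that $k_*(n)\le 24n^{1/3}$. We also prove that $k_*(n)\ge 4.5\,n^{1/4}/\sqrt{\log n}$ for large $n$, and that $1/4$ is the exact exponent for almost all partitions. The conjectured bound is established for balanced partitions, but it remains open in the worst case. As an application, we identify an unknown irreducible character of $S_n$ in polynomial time from its values at $O(n^{1/3})$ fixed permutations. This improves bounds of Wildon, Chow--Paulhus and Miller.
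\end{abstract}

\maketitle

\section*{Introduction}

The \emph{cycle class sums} of the symmetric group $S_n$ are the central elements
\[
T_j:=\sum_{g \text{ a $j$-cycle}} g\ \in\ \C[S_n]\qquad (2\le j\le n).
\]
Kramer proved that they generate the center of $\C[S_n]$ (\cite{Kramer}; see also \cite{Wildon}). Equivalently, a partition $\la$ of $n$ is determined by the scalars through which $T_2,\ldots,T_n$ act on the corresponding simple module. In practice a short initial segment of this list is enough. Let $k_*(n)$ denote the least $k$ for which $T_2,\ldots,T_k$ generate the center. For instance, $k_*(n)=6$ for $42\le n\le 79$ (\cite{KR,BGR}).

The question of how many class sums are needed was studied by Katriel, who related it to the Prouhet--Tarry--Escott problem (\cite{KAC,Katriel}). In \cite{KR}, Kemp and Ramgoolam met the same question when counting the Casimir operators of the unitary group that are required to distinguish Young diagrams, and raised the problem of its asymptotics. In \cite[Section 2.1.1]{BGR}, Ben Geloun and Ramgoolam conjectured, on the basis of a heuristic count of eigenvalues, that
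\[
k_*(n)=O(n^{1/4}).
\]
They pointed out that a bound $O(n^\alpha)$ with any $\alpha<1/2$ would suffice for their analysis of a quantum algorithm detecting central idempotents. Upper bounds were considered by Kemp through a generalized dominance order (\cite{Kemp}); see \cite{KR2} for a recent account. The inequality $k_*(n)\le2\sqrt n$ is elementary (Remark \ref{rem:sqrt}). To our knowledge, no bound with an exponent below $1/2$ has been proved.

Related questions have been asked in character theory. Wildon asked for the least number of permutations that separate the irreducible characters of $S_n$, and for the least number that certify, by vanishing of the character, that a partition is self-conjugate. He recorded the upper bounds $n$ and $n/2$ (\cite[Problems 2.8 and 2.9]{Wildon}). Chow and Paulhus showed that an unknown irreducible character can be identified by polynomially many adaptive queries to its values (\cite{CP}), and Miller gave a procedure using at most $n$ of them (\cite[Proposition 3.8]{Miller}).

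Our main theorem states that
\[
k_*(n)\le 24\,n^{1/3}
\]
for every $n$ (Theorem \ref{thm:main}). This proves the weak form of the conjecture. The theorem also bounds the number of class sums needed to single out a given partition, and this bound is $O(n^{1/4})$ whenever the rows and columns have length $O(\sqrt n)$ (Corollary \ref{cor:balanced}). Together with a counting argument, it shows that the number is $n^{1/4+o(1)}$ for almost all partitions, with respect to both the uniform measure and the Plancherel measure (Theorem \ref{thm:typical}). In particular, the estimate $n^{1/4}/\log n$ suggested in \cite{BGR} is too small. The proof of the main theorem yields a polynomial time algorithm recovering a partition from the eigenvalues (Theorem \ref{thm:algorithm}), and it gives the bound $O(n^{1/3})$ in all three problems of the previous paragraph (Corollary \ref{cor:characters}).

We do not prove the bound $O(n^{1/4})$ for all partitions. We show that it is equivalent to a lower bound for solutions of the Prouhet--Tarry--Escott problem (Corollary \ref{cor:PTE}).

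The argument runs as follows. The eigenvalues of $T_2,\ldots,T_k$ carry the same information as the first $k$ supersymmetric power sums of the Frobenius coordinates. Two partitions with the same eigenvalues therefore produce a sequence with entries $0,\pm1$ and many vanishing moments. A theorem of Borwein, Erd\'elyi and K\'os \cite{BEK} bounds the number of vanishing moments by a multiple of the square root of the length. Since the length can be of order $n$, this alone gives only $O(\sqrt n)$. However, a partition has few large Frobenius coordinates, so a long sequence of this kind changes sign rarely near its ends. We prove a version of their theorem which takes advantage of this (Proposition \ref{prop:order}).

Section 1 recalls the relation between central characters and supersymmetric power sums. Section 2 contains the estimate for sequences with vanishing moments. In Section 3, we deduce the main theorem and the algorithm. In Section 4, we treat typical partitions and obtain the lower bound. Section 5 is devoted to character values, and Section 6 to the Prouhet--Tarry--Escott problem. Logarithms are natural, and we have not tried to optimize the constants.

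\section{Central characters and supersymmetric power sums}

This section fixes notation and collects known facts. Our conventions are those of \cite{IO}.

\subsection{Frobenius coordinates}
Let $\Y_n$ be the set of partitions of $n\ge1$, and let $\la'$ denote the conjugate of $\la$. Put $\Z':=\Z+\frac12$. If the diagram of $\la\in\Y_n$ has $\delta=\delta(\la)$ diagonal boxes, its \emph{Frobenius coordinates} are
\[
a_i:=\la_i-i+\tfrac12,\qquad b_i:=\la'_i-i+\tfrac12\qquad(1\le i\le\delta).
\]
Any two finite sets of positive elements of $\Z'$ of equal cardinality occur as $\{a_i\}$ and $\{b_i\}$ for a unique partition. The \emph{principal hook lengths} are $h_i:=a_i+b_i$, and we set $h_i:=0$ for $i>\delta$. Their sum is $n$.

Let $I_n:=\{x\in\Z' : |x|<n\}$, and let $w_\la\colon I_n\to\{0,1\}$ be the indicator function of $\{a_1,\ldots,a_\delta,-b_1,\ldots,-b_\delta\}$. For a function $w\colon I_n\to\R$ and an integer $j\ge0$, set
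\[
p_j(w):=\sum_{x\in I_n}\sgn(x)\,w(x)\,x^j .
\]
Then
\[
p_j(\la):=p_j(w_\la)=\sum_{i=1}^\delta\bigl(a_i^j+(-1)^{j+1}b_i^j\bigr)
\]
is the $j$-th \emph{supersymmetric power sum} of the Frobenius coordinates. We have $p_0(\la)=0$ and $p_1(\la)=n$.

\begin{definition}
We write $\la\sim_k\mu$ if $p_j(\la)=p_j(\mu)$ for $1\le j\le k$. For $\la\in\Y_n$, we denote by $k(\la)$ the least $k\ge1$ such that $\la\sim_k\mu$ implies $\mu=\la$.
\end{definition}

Let $c(\square)$ be the content of a box, that is, its column index minus its row index. Telescoping along each principal hook gives
\[
p_j(\la)=\sum_{\square\in\la}\Bigl(\bigl(c(\square)+\tfrac12\bigr)^j-\bigl(c(\square)-\tfrac12\bigr)^j\Bigr).
\]
The summand is a polynomial of degree exactly $j-1$ in $c(\square)$. Hence $\la\sim_k\mu$ if and only if
\begin{equation}\label{eq:contents}
\sum_{\square\in\la}P(c(\square))=\sum_{\square\in\mu}P(c(\square))\quad\text{for all polynomials $P$ of degree less than $k$.}
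\end{equation}

\subsection{Cycle class sums}
Let $\chi^\la$ be the irreducible character indexed by $\la$, and let $\omega_\la$ be the associated central character.

\begin{lemma}\label{lem:equiv}
For $\la,\mu\in\Y_n$ and $1\le k\le n$, the following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $\la\sim_k\mu$.
\item $\omega_\la(T_j)=\omega_\mu(T_j)$ for $2\le j\le k$.
\item The functions $\chi^\la/\chi^\la(1)$ and $\chi^\mu/\chi^\mu(1)$ agree on $S_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
\Phi_\la(z):=\prod_{i=1}^\delta\frac{z+b_i}{z-a_i}=\exp\sum_{r\ge1}\frac{p_r(\la)}{r}z^{-r}.
\]
Frobenius' formula, in the form of \cite[Proposition 3.2]{IO}, says that
\begin{equation}\label{eq:frobenius}
\omega_\la(T_j)=-\frac1{j^2}\,[z^{-1}]\ \frac{\Phi_\la(z)}{\Phi_\la(z-j)}\prod_{i=1}^{j}\bigl(z-i+\tfrac12\bigr),
\end{equation}
where the coefficient is taken in the expansion at infinity. We have $z^{-r}-(z-j)^{-r}=-rjz^{-r-1}+O(z^{-r-2})$. So for $i\ge2$ the coefficient of $z^{-i}$ in $\Phi_\la(z)/\Phi_\la(z-j)$ is $-jp_{i-1}(\la)$ plus a polynomial in the earlier power sums. The product in \eqref{eq:frobenius} is monic of degree $j$, and therefore
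\begin{equation}\label{eq:triangular}
j\,\omega_\la(T_j)=p_j(\la)+F_j\bigl(p_1(\la),\ldots,p_{j-1}(\la)\bigr)
\end{equation}
for a polynomial $F_j$ independent of $\la$. Thus (1) and (2) are equivalent.

The class sum of a permutation moving at most $k$ points is a polynomial in $T_2,\ldots,T_k$ (\cite[Proposition 2.1(i)]{Wildon}). So (2) implies (3), and the converse is clear.
\end{proof}

Condition (3) shows that $k(\la)\le n$. The next statement passes from separating the simple modules to generating the center. This principle is used in \cite[Section 3]{KR}; see also \cite{Li} and \cite[Section 3]{JK} for its use with Jucys--Murphy elements in other algebras.

\begin{prop}\label{prop:generate}
We have $k_*(n)=\max_{\la\in\Y_n}k(\la)$.
\end{prop}

\begin{proof}
The central characters identify the center with the algebra of all functions on $\Y_n$. By Lagrange interpolation, a family of functions generates this unital algebra if and only if it separates points. Now apply Lemma \ref{lem:equiv}.
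\end{proof}

\begin{remark}\label{rem:sqrt}
If $\la\sim_k\mu$, then $\Phi_\la-\Phi_\mu=O(z^{-k-1})$. This rational function has a denominator of degree $\delta(\la)+\delta(\mu)\le2\sqrt n$, so it vanishes once $k\ge\delta(\la)+\delta(\mu)$. Hence $k_*(n)\le2\sqrt n$.
\end{remark}

\section{Sequences with vanishing moments}

For a nonzero real sequence $f=(f_0,\ldots,f_N)$, let $\ord f$ be the least degree of a real polynomial $P$ such that $\sum_u f_uP(u)\ne0$. It is the multiplicity of $1$ as a root of $\sum_uf_uz^u$. Sign changes of a sequence are counted after deleting its zero terms.

\begin{prop}\label{prop:order}
Let $N\ge1$, and assume that $|f_0|\ge\frac12$ and $|f_u|\le1$ for all $u$.
\begin{enumerate}[\rm(1)]
\item We have $\ord f<\sqrt{8N}$.
\item Let $d\ge2$ be an integer with $d^2\le2N$. If $(f_u)_{0\le u\le N/4}$ has at most $d$ sign changes, then
\[
\ord f\le13\,d\log\frac{8N}{d^2}+4\log(12N).
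\]
\end{enumerate}
\end{prop}

Up to the constant, part (1) is the theorem of Borwein, Erd\'elyi and K\'os \cite{BEK}. The method of testing against a polynomial that peaks at an endpoint is also theirs. For part (2), we use such a polynomial only on a window of length about $d^2$, and treat the sign changes outside this window as in the proof of Descartes' rule. We first construct the peak.

\begin{lemma}\label{lem:peak}
Let $d\ge2$ be an integer and $W:=d^2/2$. There is a polynomial $B$ of degree $2d-2$, nonnegative on $\R$, such that
\[
B(0)=1,\qquad\sum_{u\in\Z,\ 1\le u\le W}B(u)<\frac5{12},\qquad B(u)\le\Bigl(\frac{4u}W\Bigr)^{2d}\quad(u\ge W).
\]
\end{lemma}

\begin{proof}
Let $C_d$ be the Chebyshev polynomial, so that $C_d(\cos\theta)=\cos d\theta$. Set
\[
G(y):=\frac{1-C_d(1-2y)}{2d^2y},\qquad B(u):=G(u/W)^2.
\]
Since $C_d(1)=1$ and $C_d'(1)=d^2$, the function $G$ is a polynomial of degree $d-1$ with $G(0)=1$. For $0<y\le1$ we have $0\le G(y)\le1/(d^2y)$. Hence $B(u)\le1/(4u^2)$ for $0<u\le W$, and the sum is less than $\pi^2/24<5/12$. Finally, $|C_d(z)|\le(2|z|)^d$ for real $z$ with $|z|\ge1$. This gives $|G(y)|\le(4y)^d$ for $y\ge1$.
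\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:order}]
We may assume that $f_0\ge\frac12$.

(1) Apply Lemma \ref{lem:peak} with $d=\lceil\sqrt{2N}\rceil$. Then $W\ge N$, so $\sum_uf_uB(u)>\frac12-\frac5{12}>0$. Thus $\ord f\le2d-2<\sqrt{8N}$.

(2) Let $W$ and $B$ be as in Lemma \ref{lem:peak}, and note that $W\le N$. Let $u_1<\cdots<u_s$ be the indices in $(W,N/4]$ at which $f$ is nonzero, allowing $s=0$, and put $u_0:=W$. The sequence $f_0,f_{u_1},\ldots,f_{u_s}$ has at most $d$ sign changes. Whenever $f_{u_i}$ differs in sign from the preceding term of this sequence, choose a real number $v\in(u_{i-1},u_i)$. Let $Q(u)$ be the product of the resulting factors $1-u/v$. Then $\deg Q\le d$ and $Q(0)=1$. Since every $v$ exceeds $W$, we have
\begin{align*}
0<Q(u)&\le1 &&\text{for } 0\le u\le W,\\
f_uQ(u)&\ge0 &&\text{for } W<u\le N/4,\\
|Q(u)|&\le(N/W)^d &&\text{for } 0\le u\le N.
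\end{align*}

Put $\Lambda:=\log(4N/W)=\log(8N/d^2)$, and define
\[
\ell:=\Bigl\lceil\tfrac72\bigl(3d\Lambda+\log(12N)\bigr)\Bigr\rceil,\qquad P(u):=B(u)\,Q(u)\,\Bigl(1-\frac uN\Bigr)^\ell .
\]
We split $\sum_uf_uP(u)$ into four parts. The term $u=0$ is at least $\frac12$. The terms with $1\le u\le W$ have total absolute value less than $\frac5{12}$. The terms with $W<u\le N/4$ are nonnegative. For each of the at most $N$ remaining terms we have $u>\max(W,N/4)$. As $\log\frac43>\frac27$, such a term satisfies
\[
|f_uP(u)|\le\Bigl(\frac{4N}W\Bigr)^{3d}\Bigl(\frac34\Bigr)^\ell\le\frac1{12N}.
\]
It follows that $\sum_uf_uP(u)>\frac12-\frac5{12}-\frac1{12}=0$. Consequently,
\[
\ord f\le(2d-2)+d+\ell\le3d+\tfrac{21}2\,d\Lambda+\tfrac72\log(12N).
\]
Since $\Lambda\ge\log4>\frac65$, we have $3d\le\frac52d\Lambda$, and the assertion follows.
\end{proof}

\section{Generators of the center}

For $\la\in\Y_n$ with principal hook lengths $h_1,h_2,\ldots$, set
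\[
K(\la):=\min\Bigl\{24n^{1/3},\ \min_{m\ge1}\,\max\bigl(6\sqrt{h_m},\ 30m\log(24n)\bigr)\Bigr\}.
\]
We compare $w_\la$ with arbitrary functions taking values in $[0,1]$. This generality will be needed for the algorithm.

\begin{prop}\label{prop:rounding}
Let $\la\in\Y_n$, and let $w\colon I_n\to[0,1]$ satisfy $p_j(w)=p_j(\la)$ for all integers $0\le j\le K(\la)$. Let $x_0\in I_n$, and assume that $w(x)=w_\la(x)$ whenever $|x|>|x_0|$. Then
\[
|w(x_0)-w_\la(x_0)|<\tfrac12 .
\]
\end{prop}

\begin{proof}
Suppose that the conclusion fails. Replacing $\la$ by $\la'$ and $w(x)$ by $w(-x)$ multiplies each $p_j$ by $(-1)^{j+1}$ and preserves $K(\la)$. So we may assume that $x_0>0$. Put $N:=2x_0$, an integer with $1\le N<2n$, and
\[
f_u:=\sgn(x_0-u)\bigl(w(x_0-u)-w_\la(x_0-u)\bigr)\qquad(0\le u\le N).
\]
Then $|f_0|\ge\frac12$ and $|f_u|\le1$. Moreover $\sum_uf_u(x_0-u)^j=p_j(w)-p_j(\la)$, and hence
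\begin{equation}\label{eq:large}
\ord f>K(\la).
\end{equation}

Let $t$ be the number of indices $i$ with $a_i\ge N/4$. Since $\sum_ia_i\le n$, we have $t\le4n/N$. For $u\le N/4$ we have $x_0-u\ge N/4>0$, so $f_u$ can be negative only if $x_0-u$ is one of these $t$ coordinates. Therefore $(f_u)_{0\le u\le N/4}$ has at most $2t$ sign changes.

\smallskip
\emph{Step 1. We show that $\ord f\le24n^{1/3}$.}
Write $N=An^{2/3}$. If $A\le72$, this follows from Proposition \ref{prop:order} (1). Assume that $A>72$. Then $N<2n$ gives $n^{1/3}>36$. Take $d:=\lceil8n/N\rceil\ge2t$. Since $8n/N>4$, we have
\[
4<\frac{8n^{1/3}}A\le d\le\frac{10n^{1/3}}A .
\]
Hence $d^2\le2N$ and $8N/d^2\le(A/2)^3$. By Proposition \ref{prop:order} (2),
\[
\ord f\le390\,\frac{\log(A/2)}A\,n^{1/3}+4\log(24n).
\]
The function $390\log(A/2)/A$ decreases for $A\ge72$, and its value at $72$ is less than $20$. Also $4\log(24n)\le2n^{1/3}$ when $n^{1/3}\ge36$. Thus $\ord f\le22n^{1/3}$.

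\smallskip
\emph{Step 2. We show that $\ord f\le\max\bigl(6\sqrt{h_m},\,30m\log(24n)\bigr)$ for every $m\ge1$.}
If $N\le4h_m$, then $\ord f<\sqrt{32h_m}$ by Proposition \ref{prop:order} (1). Otherwise $a_i<N/4$ for all $i\ge m$, so that $t<m$. Take $d:=2m$. If $d^2>2N$, then $\ord f<\sqrt{8N}<4m$. If $d^2\le2N$, then Proposition \ref{prop:order} (2) gives
\[
\ord f\le26m\log(2N)+4\log(12N)\le30m\log(24n).
\]

The two steps together contradict \eqref{eq:large}.
\end{proof}

The main theorem is the case where $w$ comes from a second partition.

\begin{theorem}\label{thm:main}
For every $\la\in\Y_n$, we have $k(\la)\le K(\la)$. In particular,
\[
k_*(n)\le24\,n^{1/3},
\]
that is, the class sums of the cycles of length at most $24n^{1/3}$ generate the center of $\C[S_n]$.
\end{theorem}

\begin{proof}
Suppose that $\mu\ne\la$ and $p_j(\mu)=p_j(\la)$ for all $j\le K(\la)$. Choose $x_0$ of largest absolute value such that $w_\mu(x_0)\ne w_\la(x_0)$. Then $|w_\mu(x_0)-w_\la(x_0)|=1$, contrary to Proposition \ref{prop:rounding}. The second assertion follows from Proposition \ref{prop:generate}.
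\end{proof}

\begin{corollary}\label{cor:balanced}
There is an absolute constant $C$ such that $k(\la)\le C\sqrt{\la_1+\la'_1}$ for every nonempty partition $\la$. In particular, $k(\la)\le C\sqrt{2A}\,n^{1/4}$ if $\la\in\Y_n$ has at most $A\sqrt n$ rows and at most $A\sqrt n$ columns.
\end{corollary}

\begin{proof}
Take $m=1$ in the definition of $K(\la)$, and use $h_1=\la_1+\la'_1-1$ and $n\le h_1^2$.
\end{proof}

The partition can be recovered without a search through $\Y_n$.

\begin{theorem}\label{thm:algorithm}
There is a deterministic algorithm which, given $n$ and the numbers $\omega_\la(T_j)$ for $2\le j\le\min(n,24n^{1/3})$, finds $\la\in\Y_n$ in time polynomial in $n$.
\end{theorem}

\begin{proof}
Put $k:=\lfloor24n^{1/3}\rfloor$. Leaving aside finitely many $n$, we may assume that $k\le n$. We compute $p_2(\la),\ldots,p_k(\la)$ successively from \eqref{eq:triangular}. The value of $F_j$ is $j$ times the right side of \eqref{eq:frobenius} with $p_r$ replaced by $0$ for $r\ge j$. Finding it is a computation with power series truncated after $j+2$ terms, whose coefficients are rational numbers of polynomial size.

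We then determine $w_\la$ at the points of $I_n$, taken in order of weakly decreasing absolute value. Let $x_0$ be the next point. Consider the linear constraints
\[
0\le w\le1,\qquad p_j(w)=p_j(\la)\quad(0\le j\le k),
\]
together with $w=w_\la$ at the points already treated. They are satisfied by $w_\la$, so some solution $w$ can be found in polynomial time by linear programming (\cite{Khachiyan}). By Proposition \ref{prop:rounding}, $w_\la(x_0)$ is the integer nearest to $w(x_0)$. After $2n$ steps we know $w_\la$, and hence $\la$.
\end{proof}

\begin{example}\label{ex:sharp}
The exponent $1/3$ in Proposition \ref{prop:rounding} cannot be lowered. Let $r\ge2$, and put $x_i:=r^2-i^2+\frac12$ for $0\le i\le r$. Set
\[
\gamma_0:=\frac12,\qquad\gamma_i:=(-1)^i\binom{2r}{r+i}\binom{2r}r^{-1}\quad(1\le i\le r).
\]
If $\deg P<r$, the $2r$-th finite difference of $i\mapsto P(r^2-i^2+\frac12)$ vanishes, and so $\sum_{i=0}^r\gamma_iP(x_i)=0$. Let $\la$ be the self-conjugate partition whose coordinates $a_1,a_2,\ldots$ are the $x_i$ with $i$ odd. Its size $n$ satisfies $x_0<n\le2r^3$. Define $w$ by adding $\gamma_i$ to $w_\la$ at each $x_i$. Then $w$ takes values in $[0,1]$, agrees with $w_\la$ for $|x|>x_0$, and satisfies $p_j(w)=p_j(\la)$ for all $j<(n/2)^{1/3}$. But $w(x_0)-w_\la(x_0)=\frac12$.
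\end{example}

\section{Typical partitions}

In this section $n$ tends to infinity, and we set
\[
H:=3\sqrt n\log n,\qquad\beta:=\pi\sqrt{2/3},\qquad\kappa:=\sqrt{8\beta}\approx4.53 .
\]
We use the classical estimates $|\Y_n|\le e^{\beta\sqrt n}$ and $|\Y_n|\sim e^{\beta\sqrt n}/(4\sqrt3\,n)$ (see \cite[Chapter 14]{Apostol}).

The first lemma is a precise form of the count of eigenvalues proposed in \cite{BGR}. Counts of this kind are standard in the Prouhet--Tarry--Escott problem (\cite{BI}).

\begin{lemma}\label{lem:count}
Fix $\gamma>0$, and let $k:=\lfloor\gamma n^{1/4}/\sqrt{\log n}\rfloor$. The number of $\la\in\Y_n$ with $h_1\le H$ and $k(\la)\le k$ is at most $\exp\bigl((\gamma^2/8+o(1))\sqrt n\bigr)$.
\end{lemma}

\begin{proof}
By \eqref{eq:contents}, such a partition is determined by the integers
\[
q_j:=\sum_{\square\in\la}\binom{c(\square)}j\qquad(1\le j<k).
\]
We have $|c(\square)|\le H$, and $k\le H$ for large $n$. Hence $|q_j|\le n(2H)^j/j!\le n(2eH/j)^j$. The logarithm of the number of possible vectors $(q_j)$ is therefore at most
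\[
\sum_{j=1}^{k-1}\Bigl(\log(3n)+j\log\frac{2eH}j\Bigr)=\frac{k^2}2\log\frac Hk+O(k^2+k\log n).
\]
It remains to note that $\log(H/k)=(\frac14+o(1))\log n$.
\end{proof}

\begin{lemma}\label{lem:tail}
For all large $n$ and all $m\ge1$, the proportion of $\la\in\Y_n$ with $h_m>H$ is at most $8n^{1-1.8m}$.
\end{lemma}

\begin{proof}
We may assume that $mH<n$. There are at most $n^{2m}$ choices for $a_1,b_1,\ldots,a_m,b_m$. The other principal hooks form a partition whose size is then fixed and is less than $n-mH$. Since $\sqrt{n-mH}\le\sqrt n-\frac32m\log n$ and $\frac32\beta>3.8$, the total number of choices is at most $n^{-1.8m}e^{\beta\sqrt n}$. Finally, $|\Y_n|\ge e^{\beta\sqrt n}/(8n)$ for large $n$.
\end{proof}

Recall that the Plancherel measure gives $\la\in\Y_n$ the mass $\chi^\la(1)^2/n!$.

\begin{theorem}\label{thm:typical}
\begin{enumerate}[\rm(1)]
\item Let $0<\gamma<\kappa$. For a uniformly random $\la\in\Y_n$, with probability tending to $1$,
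\[
\gamma\,\frac{n^{1/4}}{\sqrt{\log n}}<k(\la)\le11\,n^{1/4}\sqrt{\log n}.
\]
\item There is a constant $\gamma>0$ such that, under the Plancherel measure, with probability tending to $1$,
\[
\gamma\,\frac{n^{1/4}}{\sqrt{\log n}}<k(\la)\le13\,n^{1/4}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{lem:tail} with $m=1$, almost every $\la$ satisfies $h_1\le H$. For such $\la$ and large $n$, Theorem \ref{thm:main} gives $k(\la)\le6\sqrt H$, which implies the upper bound. The lower bound follows from Lemma \ref{lem:count}, because $\gamma^2/8<\beta$.

(2) We use two theorems of Vershik and Kerov. First, $\la_1/\sqrt n$ and $\la'_1/\sqrt n$ tend to $2$ in probability (\cite{VK1}). Thus $h_1\le4.5\sqrt n$ with probability tending to $1$, and Theorem \ref{thm:main} gives the upper bound. Second, there is a constant $c_0>0$ such that, for large $n$, every $\la\in\Y_n$ has mass at most $e^{-c_0\sqrt n}$ (\cite{VK2}). By Lemma \ref{lem:count}, the lower bound holds as soon as $\gamma^2/8<c_0$.
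\end{proof}

\begin{corollary}\label{cor:both}
We have
\[
(\kappa-o(1))\,\frac{n^{1/4}}{\sqrt{\log n}}\le k_*(n)\le24\,n^{1/3}.
\]
\end{corollary}

\begin{remark}
With a larger constant, exceptions to the upper bound in Theorem \ref{thm:typical} (1) are very rare. Take $m=\lceil n^{1/4}/\sqrt{\log n}\rceil$ in Theorem \ref{thm:main} and Lemma \ref{lem:tail}. Then, for large $n$, the proportion of $\la\in\Y_n$ with $k(\la)>31n^{1/4}\sqrt{\log n}$ is at most $\exp(-n^{1/4})$.
\end{remark}

\section{Values of irreducible characters}

We now apply the results of Section 3 to the questions of Wildon and of Chow and Paulhus.

\begin{corollary}\label{cor:characters}
Let $k:=\min(n,\lfloor24n^{1/3}\rfloor)$, and let $g_j:=(1\,2\cdots j)$ for $1\le j\le k$, so that $g_1$ is the identity.
\begin{enumerate}[\rm(1)]
\item Two irreducible characters of $S_n$ that agree on $g_1,\ldots,g_k$ are equal. In particular, an irreducible character is determined by its restriction to $S_k$.
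\item If $\chi^\la(g_j)=0$ for all even $j\le k$, then $\la=\la'$.
\item The partition $\la$ can be computed from $\chi^\la(g_1),\ldots,\chi^\la(g_k)$ in time polynomial in $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $j\ge2$ we have
\[
\omega_\la(T_j)=\frac{n!}{j\,(n-j)!}\cdot\frac{\chi^\la(g_j)}{\chi^\la(g_1)}.
\]
So (1) and (3) follow from Theorems \ref{thm:main} and \ref{thm:algorithm}. Since $\chi^{\la'}(g_j)=(-1)^{j-1}\chi^\la(g_j)$, statement (2) follows from (1).
\end{proof}

Thus the numbers in Problems 2.8 and 2.9 of \cite{Wildon} are at most $12n^{1/3}$ and $24n^{1/3}$, respectively. Note also that the queries in (3) are fixed in advance.

The restriction of a character records its degree, which condition (3) of Lemma \ref{lem:equiv} does not. A lower bound for the restriction problem therefore needs a separate argument.

\begin{prop}\label{prop:restriction}
For all large $n$, there is $\la\in\Y_n$ with $\la\ne\la'$ such that $\chi^\la$ and $\chi^{\la'}$ agree on $S_k$, where $k=\lfloor n^{1/4}/(2\sqrt{\log n})\rfloor$.
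\end{prop}

\begin{proof}
Let $d:=\lfloor\sqrt n/4\rfloor$. The set $\{\frac12,\frac32,\ldots,2d-\frac12\}$ has at least $2^d$ subsets $A$ of cardinality $d$. For each of them, $\sum_{a\in A}(2a)^j$ is a positive integer not exceeding $(4d)^{j+1}$. The vector of these sums for $1\le j\le k$ thus takes at most
\[
(4d)^{k(k+3)/2}\le\exp\bigl((\tfrac1{16}+o(1))\sqrt n\bigr)<2^d
\]
values. Hence two distinct subsets $A$ and $B$ have the same power sums up to degree $k$.

The integer $R:=n-\sum_{a\in A}a-\sum_{b\in B}b$ is at least $3n/4$. According to its parity, choose a set $D$ of one or two elements of $\Z'$, all greater than $2d$, whose sum is $R/2$. Let $\la$ have the sets of Frobenius coordinates $A\cup D$ and $B\cup D$. Then $\la\in\Y_n$. Conjugation interchanges the two sets, so $\la\ne\la'$ and $\la\sim_k\la'$. Since $\chi^\la(1)=\chi^{\la'}(1)$, Lemma \ref{lem:equiv} completes the proof.
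\end{proof}

In particular, this gives the case of two characters in \cite[Conjecture 3.6]{Craven}, with a subgroup that grows with $n$.

\section{The Prouhet--Tarry--Escott problem}

We finish by making quantitative the connection noticed in \cite{Katriel}, in order to describe the part of the conjecture that remains open. Following \cite{KR}, for $k\ge1$ let $n_*(k)$ be the least $n$ with $k_*(n)>k$. Let $\sigma(k)$ be the least value of $\sum_{x\in A\cup B}|x|$ over all pairs of disjoint nonempty finite sets $A,B\subset\Z'$ such that
\begin{equation}\label{eq:PTE}
\sum_{x\in A}x^j=\sum_{x\in B}x^j\qquad(0\le j\le k).
\end{equation}
This system is invariant under translation. Its solutions are therefore the solutions of the Prouhet--Tarry--Escott problem of degree $k$ in distinct integers, shifted by $\frac12$.

\begin{prop}\label{prop:PTE}
For every $k\ge1$, we have $n_*(k)\le\sigma(k)\le2n_*(k)$.
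\end{prop}

\begin{proof}
Let $\Z'_-$ be the set of negative elements of $\Z'$, and put $M(\la):=\{\la_i-i+\frac12 : i\ge1\}$. This set is obtained from $\Z'_-$ by inserting the $a_i$ and deleting the $-b_i$. Hence, for $\la\ne\mu$, we have $\la\sim_k\mu$ if and only if $M(\la)\setminus M(\mu)$ and $M(\mu)\setminus M(\la)$ satisfy \eqref{eq:PTE}. If $\la,\mu\in\Y_n$, the absolute values of the elements of these two sets add up to at most $2n$. This proves the second inequality.

Conversely, let $A,B$ attain $\sigma(k)$, and put $E:=\Z'_-\setminus(A\cup B)$. Since $|A|=|B|$, there are an integer $t$ and distinct partitions $\la,\mu$ such that
\[
A\cup E=M(\la)+t,\qquad B\cup E=M(\mu)+t .
\]
Then $\la\sim_k\mu$, and in particular $|\la|=|\mu|$. The sum of $|x|$ over the symmetric difference of $M(\la)+t$ and $\Z'_-$ equals $|\la|+t^2/2$. Indeed, it is $t^2/2$ for the empty partition, and it increases by $1$ when a box is added. This symmetric difference is contained in $A\cup B$, and so $|\la|\le\sigma(k)$.
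\end{proof}

\begin{corollary}\label{cor:PTE}
There is a constant $C$ such that, for all $k\ge2$,
\[
(k/24)^3<n_*(k)\le\sigma(k)\le Ck^4(\log k)^2 .
\]
Moreover, $k_*(n)=O(n^{1/4})$ if and only if $\sigma(k)\ge ck^4$ for some $c>0$ and all $k$.
\end{corollary}

\begin{proof}
The inequalities follow from Corollary \ref{cor:both} and Proposition \ref{prop:PTE}. For the equivalence, use Proposition \ref{prop:PTE} together with $k<k_*(n_*(k))$ and $n_*(k_*(n)-1)\le n$ for $n\ge2$.
\end{proof}

\begin{remark}
By Example \ref{ex:sharp}, the exponent $1/3$ in Theorem \ref{thm:main} cannot be improved through Proposition \ref{prop:rounding}, which does not use that $w_\mu$ takes integer values. In the other direction, the solution of \eqref{eq:PTE} attached to two partitions of $n$ has at most $4\sqrt n$ elements. A failure of the conjecture would therefore give solutions of degree $k$ with $o(k^2)$ elements along a sequence of values of $k$. To our knowledge no such solutions are known (see \cite{BI}).
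\end{remark}

\end{document}
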